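\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathcal{P}}
\newcommand\RR{\mathcal{R}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Id{Id}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Homology and regularity]{Homology and regularity of symplectic and volume-preserving diffeomorphism groups}
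\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that group homology detects the regularity of conservative diffeomorphisms. For every closed symplectic manifold, every real $r>1$ and every $m\ge2$, the $m$--th rational homology of the discrete group of $C^r$ symplectomorphisms has dimension $2^{\aleph_0}$ modulo all classes coming from smoother symplectomorphisms. In particular, some flat symplectic $C^r$ bundles over the two-torus are not bordant to any smoother flat bundle. The statement on homology also holds for volume-preserving diffeomorphisms when $m\ge3$. The classes are carried by commuting diffeomorphisms of a ball. They survive a small loss of regularity, but vanish in class $C^{(r+1)/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the dependence on regularity of the homology of conservative diffeomorphism groups.

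Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, and let $\omega$ be a smooth symplectic form or volume form on $M$. For $r\in[1,\infty]$, write
\[
G^r:=\Diff^r(M,\omega),\qquad G^{>r}:=\bigcup_{s>r}G^s.
\]
Non-integer regularities are understood in the H\"older sense, and homology is always that of discrete groups. The \emph{fundamental class} of a homomorphism $\Z^m\to G$ is the image of the standard generator of $H_m(\Z^m;\Z)$. We treat two cases, each with a range of degrees $m$ and a function $\kappa$:
\begin{enumerate}
\item[(S)] $\omega$ is symplectic, $m\ge2$, and $\kappa(q):=q-1$;
\item[(V)] $\omega$ is a volume form, $m\ge3$, and $\kappa(q):=\min\{1,(q-1)^2\}$.
\end{enumerate}

\begin{mainthm}
In either case, let $1<q\le r<\infty$ satisfy $m(r-q)<\kappa(q)$; for instance, let $q=r$. Then there are $2^{\aleph_0}$ homomorphisms $\Z^m\to G^r$, all supported in one ball, whose fundamental classes have the following properties.
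\begin{enumerate}[(i)]
\item They are linearly independent in $H_m(G^q;\Q)$ modulo the image of $H_m(G^{>r};\Q)$.
\item They vanish in $H_m(G^{(r+1)/2};\Z)$.
\end{enumerate}
\end{mainthm}

Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN} proved that the first order theory of a diffeomorphism group, volume-preserving or not, determines its regularity. In dimensions at least two, their sentences describe the unsmoothable diffeomorphisms of Harrison~\cite{Har}. Regularity is also visible in finitely generated subgroups, for one-manifolds~\cite{KK,MW} and for spheres and real projective spaces~\cite{EN}. These results obstruct smoothing a given map or a given group. A homological obstruction has to persist when the group is replaced by the fundamental group of an arbitrary bordism.

For the full diffeomorphism group, Tsuboi~\cite{Ts89} showed that the discrete and topological classifying spaces have the same homology in class $C^1$, while the Godbillon--Vey class is an additional invariant from class $C^2$ on~\cite{Th}. In the conservative setting, we mention the work of Banyaga on $H_1$~\cite{Ban}, of McDuff on local homology~\cite{McD}, and of Kotschick and Morita on area-preserving surface diffeomorphisms~\cite{KM}; see~\cite{Nar} for open questions. The classes in those papers are detected on smooth diffeomorphisms. We have not found earlier examples of classes of $G^r$, with $r>1$, that do not come from $G^\infty$.

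\begin{cor}\label{cor:compare}
Let $1\le r<s\le\infty$, and let $m$ be as in \textup{(S)} or \textup{(V)}. The map
\[H_m(G^s;\Q)\longrightarrow H_m(G^r;\Q)\]
has a cokernel of dimension $2^{\aleph_0}$ if $r>1$, and a kernel of dimension $2^{\aleph_0}$ if $2r-1\le s<\infty$. Thus it is never an isomorphism, except possibly when $(r,s)=(1,\infty)$.
\end{cor}

Homology classes also have critical regularities, in analogy with the groups of~\cite{KK}.

\begin{cor}\label{cor:critical}
Let $1<q<\infty$. For every $r\in[q,q+\kappa(q)/m)$, some class in $H_m(G^q;\Q)$ comes from $G^r$ but not from $G^{>r}$.
\end{cor}

In the symplectic case the new classes appear already in degree two, whatever the dimension of $M$.

\begin{cor}\label{cor:flat}
Let $\omega$ be symplectic and let $1<r<\infty$.
\begin{enumerate}[(i)]
\item There is a flat $M$--bundle over the two-torus with holonomy in $G^r$, no nonzero multiple of which is oriented bordant, through flat $G^r$--bundles, to a bundle with holonomy in $G^{>r}$.
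\item There is a nonsplit central extension of $G^r$ by $\Q$ that splits over $G^{>r}$.
\end{enumerate}
\end{cor}

\begin{rem}
Our method gives no new classes for $G^\infty$. It does not decide whether every class of $G^1$ comes from a smoother group, and we do not treat degree two for volume forms in dimension at least three.
\end{rem}

The proof has two parts. In Section~\ref{s:tori} we construct a nonempty Polish space $\PP$, depending on $r$ and $m$. Each $X\in\PP$ determines a homomorphism $\varphi_X\colon\Z^m\to G^r$ supported in a fixed ball, whose fundamental class we denote by $[X]$.

\begin{thmA}[Vanishing]\label{thm:A}
For every $X\in\PP$, the class $[X]$ vanishes in $H_m(G^{(r+1)/2};\Z)$.
\end{thmA}

\begin{thmA}[Generic independence]\label{thm:B}
Let $q$ and $r$ be as in the Main Theorem. Let $\RR$ be the set of pairs $(X,Y)\in\PP^2$ for which $[X]-[Y]\in H_m(G^q;\Q)$ lies in the image of $H_m(G^{>r};\Q)$. Then $\RR$ is meager.
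\end{thmA}

Here is the idea behind Theorem~\ref{thm:B}. We divide a cube into about $R^n$ cells, and let at most one generator of $\Z^m$ act in each cell. If the theorem were false, all the resulting cycles would satisfy homology relations of one combinatorial type, with bounded $C^q$ norms. A count of metric entropy shows that a great many of these relations are then extremely close to one another. Their differences are approximate one-cocycles, so a cup product of $m$ differences nearly vanishes on boundaries. Concentration of measure lets us choose differences whose cup product is too large.

Several ingredients have earlier sources. In degree two, the cup product is a finite-difference version of Goldman's symplectic form~\cite{Gol}, which vanishes on deformations that extend over a three-manifold; compare also the classes of families of foliations in~\cite{GFF}. The entropy count follows the method of Vitushkin and Kolmogorov for superpositions of differentiable functions~\cite{KT}. Ivanov and Mikhailov~\cite{IM} used Baire category to produce discrete homology classes of complete groups. Tsuboi~\cite{Ts81} gave conditions under which commuting circle diffeomorphisms define a null-homologous cycle.

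Section~\ref{s:lin} constructs the approximate cocycles and their cup product. Section~\ref{s:tori} defines $\PP$, proves Theorem~\ref{thm:A} and evaluates the cup product. Section~\ref{s:gen} proves Theorem~\ref{thm:B}, the Main Theorem and the corollaries.

\section{Differences of nearby diffeomorphisms}\label{s:lin}

\subsection{Conventions and the linearization statement}
Fix an open cube $Q$ whose closure lies in a chart of $M$ in which $\omega$ is standard. Choose a Riemannian metric that is Euclidean near $\overline Q$. Let $\mu$ be the $G^1$--invariant measure determined by $\omega$, normalized to be Lebesgue measure on $Q$. We define the $C^t$ norm $\|g\|_t$ using an embedding of $M$ in a Euclidean space.

The letter $R$ denotes a large integer, and $o(\cdot)$ refers to $R\to\infty$. We write $A\lesssim B$ if $|A|\le C(\log R)^CB$, where $C$ may depend on the fixed data of an argument but not on $R$. Set
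\[
\nu:=1\ \text{ in case (S)},\qquad \nu:=-1\ \text{ in case (V)}.
\]

We use a right $G^1$--module $V$, with the supremum norm, and an $m$--linear form $T$ on $V$. In case (S), $V$ consists of the bounded Borel functions of mean zero, and
\[
v\cdot g:=v\circ g,\qquad T(v_1,\dots,v_m):=\int_M v_1\cdots v_m\,d\mu.
\]
In case (V), $V$ consists of the continuous sections of $\operatorname{End}(TM)$, and
\[
v\cdot g:=(Dg)^{-1}(v\circ g)\,Dg,\qquad T(v_1,\dots,v_m):=\int_M\tr(v_1\cdots v_m)\,d\mu.
\]
In both cases $T$ is bounded and $G^1$--invariant. The operator norm of $g$ on $V$ is bounded in terms of $\|g\|_1$, because $g$ preserves volume.

\begin{prop}\label{p:lin}
There is a map $(g,g')\mapsto u(g,g')\in V$, defined for uniformly close $g,g'\in G^1$ and continuous for the $C^1$ topology, with $u(g,g)=0$ and with the following property. For $1<t<\infty$, $K>0$ and large $R$, the set $\{g\in G^t:\|g\|_t\le K\}$ has a partition into $\exp(o(R^n))$ pieces such that, writing $\sim$ for membership in the same piece:
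\begin{enumerate}[(a)]
\item if $g\sim g'$, then $\|u(g,g')\|\lesssim R^{-t-\nu}$;
\item if $g\sim g'$ and $h\sim h'$, then
\[\|u(gh,g'h')-u(g,g')\cdot h-u(h,h')\|\lesssim R^{-t-\nu-\kappa(t)}.\]
\end{enumerate}
\end{prop}

We need the entropy bound of Kolmogorov and Tikhomirov~\cite{KT}: a bounded set of $C^t$ maps from a compact $n$--manifold to a Euclidean space can be covered by $\exp(C\varrho^{-n})$ sets of uniform diameter at most $\varrho^t$, for $0<\varrho<1$. The same holds with $t=1$ for a bounded set of Lipschitz functions on a compact subset of an $n$--manifold.

We always take $\varrho=(\log R)/R$, so that $\varrho^{-n}=o(R^n)$. Together with the interpolation inequality $\|f\|_1\le C\|f\|_0^{1-1/t}\|f\|_t^{1/t}$, this gives a partition into $\exp(o(R^n))$ pieces, on each of which
\begin{equation}\label{e:KT}
\|g-g'\|_0\lesssim R^{-t},\qquad \|g-g'\|_1\lesssim R^{1-t}.
\end{equation}

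\subsection{The volume-preserving case}
\begin{proof}[Proof of Proposition~\ref{p:lin} in case \textup{(V)}]
For nearby points $x,y$, let $P_{x,y}\colon T_yM\to T_xM$ be parallel transport along the short geodesic. Put
\[
J(g,g')(x):=(D_xg)^{-1}P_{gx,g'x}\,D_xg',\qquad u(g,g'):=J(g,g')-\Id.
\]
We use the partition in \eqref{e:KT}, so (a) is immediate.

Let $\alpha=\min\{1,t-1\}$. Since $Dg'$ is $\alpha$--H\"older and $\dist(hx,h'x)\lesssim R^{-t}$, we have
\[
\|D_{h'x}g'-P_{g'h'x,g'hx}\,D_{hx}g'\,P_{hx,h'x}\|\lesssim R^{-t\alpha}.
\]
The points $ghx$, $g'hx$ and $g'h'x$ are at mutual distance $\lesssim R^{-t}$, so
\[
\|P_{ghx,g'h'x}P_{g'h'x,g'hx}-P_{ghx,g'hx}\|\lesssim R^{-t}.
\]
The chain rule now gives
\[
\|J(gh,g'h')-(J(g,g')\cdot h)\,J(h,h')\|\lesssim R^{-t\alpha}.
\]
Expanding the product and using (a), the norm in (b) is $\lesssim R^{-t\alpha}+R^{2-2t}$. This proves (b), since $t\alpha=t-1+\kappa(t)$ and $\kappa(t)\le t-1$.
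\end{proof}

\subsection{The symplectic case}
A neighborhood of the diagonal in $M\times M$ retracts onto the diagonal, by moving the second point to the first along a geodesic. The form $\Omega=\mathrm{pr}_2^*\omega-\mathrm{pr}_1^*\omega$ pulls back to zero on the diagonal. The homotopy formula for this retraction therefore gives a smooth one-form $\lambda$ with
\[
d\lambda=\Omega,\qquad |\lambda_{(x,y)}|\le C\dist(x,y).
\]
For nearby $x,y\in Q$, the formula reads
\begin{equation}\label{e:lambda}
\lambda=\omega\big(y-x,\tfrac12(dx+dy)\big).
\end{equation}
For uniformly close $g,g'\in G^1$ and a piecewise $C^1$ path $\gamma$ in $M$, set
\[
S(g,g';\gamma):=\int_\gamma(g,g')^*\lambda .
\]
We have $(g,g')^*\Omega=0$, and Stokes' theorem holds for $C^1$ chains. Hence $S(g,g';\gamma)$ depends only on the homotopy class of $\gamma$ relative to its endpoints.

\begin{lem}\label{l:S}
Let $g,g',g'',h\in G^1$ have $C^1$ norm at most $K$. Suppose that the uniform distances among $g,g',g''$ are at most $\delta$, where $\delta$ is small in terms of $K$. With constants depending on $K$ but not on $\gamma$, we have:
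\begin{enumerate}
\item $|S(g,g';\gamma)|\le C\delta\operatorname{length}(\gamma)$;
\item $S(gh,g'h;\gamma)=S(g,g';h\gamma)$;
\item $S(g,g'';\gamma)=S(g,g';\gamma)+S(g',g'';\gamma)+O(\delta^2)$;
\item $S(hg,hg';\gamma)=S(g,g';\gamma)+O(\delta^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) follow from the definition. The errors in (3) and (4) are integrals of the one-forms
\[
\mathrm{pr}_{13}^*\lambda-\mathrm{pr}_{12}^*\lambda-\mathrm{pr}_{23}^*\lambda
\qquad\text{and}\qquad (h\times h)^*\lambda-\lambda
\]
along paths in the $\delta$--tubes around the diagonals of $M^3$ and $M^2$, respectively. Each form vanishes on the diagonal and has norm $O(\delta)$ in the tube. By Stokes' theorem, its integral around any piecewise $C^1$ square in the tube is zero; for the second form we use $(h\times h)^*\Omega=\Omega$. Apply this to the square swept out when the path is retracted geodesically to the diagonal. Only the tracks of the two endpoints remain, and they have length $O(\delta)$.
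\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lin} in case \textup{(S)}]
Fix $x_0\in M$ and a Borel family of minimizing geodesics $\gamma_x$ from $x_0$ to $x$. Let $u(g,g')$ be the function $x\mapsto S(g,g';\gamma_x)$ minus its mean.

We refine the partition in \eqref{e:KT}. Choose an element $g_*$ in a given piece. For $g$ in that piece, $S(g_*,g;\cdot)$ defines a function $F_g$ on the universal cover of $M$, vanishing at the base point. By Lemma~\ref{l:S}(1), its Lipschitz constant is $\lesssim R^{-t}$. Apply the entropy bound on the ball of radius $\operatorname{diam}M$ about the base point. This splits the piece into $\exp(o(R^n))$ parts, in each of which $F_g-F_{g'}\lesssim R^{-t-1}$ on that ball.

Next fix finitely many loops $\ell$ generating $\pi_1(M,x_0)$. Split further according to the integer parts of the numbers $R^{2t}S(g_*,g;\ell)$. This multiplies the number of pieces by at most a power of $R$.

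If $g\sim g'$ in the refined partition, then Lemma~\ref{l:S}(3) and $2t>t+1$ give
\begin{equation}\label{e:periods}
S(g,g';\gamma_x)\lesssim R^{-t-1},\qquad S(g,g';\ell)\lesssim R^{-2t}.
\end{equation}
The first estimate proves (a). The second extends to all loops at $x_0$ of bounded length, as these represent finitely many elements of $\pi_1(M,x_0)$.

If also $h\sim h'$, we insert $g'h$ between $gh$ and $g'h'$. Parts (2)--(4) of the lemma give
\[
S(gh,g'h';\gamma_x)-S(g,g';h\gamma_x)-S(h,h';\gamma_x)\lesssim R^{-2t}.
\]
The loop formed by $\gamma_{hx_0}$, $h\gamma_x$ and the reverse of $\gamma_{hx}$ has bounded length. Hence by \eqref{e:periods},
\[
S(g,g';h\gamma_x)-S(g,g';\gamma_{hx})+S(g,g';\gamma_{hx_0})\lesssim R^{-2t}.
\]
The last term on the left does not depend on $x$. Add the two estimates and subtract means, using that $h$ preserves $\mu$. This proves (b), since $2t=t+\nu+\kappa(t)$.
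\end{proof}

\subsection{The cup product}
Let $\Pi$ be a group, and let $\underline\rho=(\rho_0,\dots,\rho_m)$ be homomorphisms $\Pi\to G^1$. Where it is defined, put
\[
u_b(e):=u(\rho_0(e),\rho_b(e))\qquad(1\le b\le m).
\]
We let $\Pi$ act on $V$ through $\rho_0$. For a simplex of the bar complex of $\Pi$, set
\[
\Phi_{\underline\rho}[e_1|\cdots|e_m]:=T\big(u_1(e_1)\cdot e_2\cdots e_m,\ u_2(e_2)\cdot e_3\cdots e_m,\ \dots,\ u_m(e_m)\big),
\]
and extend linearly.

\begin{lem}\label{l:cup}
Let $\Delta=[e_1|\cdots|e_{m+1}]$, and suppose that $\|\rho_0(e)\|_1\le K$ for every product $e$ of consecutive entries of $\Delta$. Suppose that, for all $b$ and $i$,
\[
\|u_b(e_i)\|\le\theta,\qquad \|u_b(e_ie_{i+1})-u_b(e_i)\cdot e_{i+1}-u_b(e_{i+1})\|\le\delta .
\]
Then $|\Phi_{\underline\rho}(\partial\Delta)|\le C\theta^{m-1}\delta$, where $C$ depends only on $K$, $m$ and $(M,\omega)$ with its metric.
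\end{lem}
\begin{proof}
Write $v_b^i=u_b(e_i)\cdot e_{i+1}\cdots e_{m+1}$, and for $0\le j\le m$ put
\[
T_j=T(v_1^1,\dots,v_j^j,v_{j+1}^{j+2},\dots,v_m^{m+1}).
\]
The zeroth face of $\Delta$ has value $T_0$. The last face has value $T_m$, by invariance of $T$. For $1\le j\le m$, the $j$--th face has value $T_{j-1}+T_j+O(\theta^{m-1}\delta)$. The $T_j$ cancel in the alternating sum.
\end{proof}

\section{Tori with interleaved supports}\label{s:tori}
Fix $1<r<\infty$ and put $r'=(r+1)/2$. For a commuting tuple $\mathbf t=(t_1,\dots,t_m)$ in a group, the corresponding fundamental class is represented by the cycle
\[
\tau(\mathbf t):=\sum_{\pi\in S_m}\sgn(\pi)\,[t_{\pi(1)}|\cdots|t_{\pi(m)}].
\]

\subsection{The parameter space}
Let $\PP_0$ be the set of tuples
\[X=(f_1,f_2,g_1,\dots,g_m)\]
of smooth $\omega$--preserving diffeomorphisms, compactly supported in $Q$, such that:
\begin{itemize}
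\item $g_1=[f_1,f_2]$;
\item the sets $\supp f_1\cup\supp f_2,\ \supp g_2,\ \dots,\ \supp g_m$ are pairwise disjoint;
\item every entry $h$ satisfies $\sup_Q\|Dh-\Id\|<1/2$.
\end{itemize}
Regard the entries as maps of $\R^n$. Let $\PP$ be the closure of $\PP_0$ for the $C^{r'}$ distance on $f_1,f_2$ and the $C^r$ distance on $g_1,\dots,g_m$. This space is complete, and it is separable because smooth tuples are dense in it.

Let $X\in\PP$. By the third condition its entries are diffeomorphisms, and they are the identity outside $Q$. Thus $f_1,f_2\in G^{r'}$ and $g_a\in G^r$. Group relations pass to the limit. So $g_1=[f_1,f_2]$, and the maps $g_2,\dots,g_m$ commute with each other and with $f_1,f_2$. We let $\varphi_X$ send the standard basis of $\Z^m$ to $g_1,\dots,g_m$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $H=\langle f_1,f_2\rangle\le G^{r'}$. As a map to $G^{r'}$, the homomorphism $\varphi_X$ factors through $H\times\Z^{m-1}$. Its fundamental class there is the cross product of $[g_1]\in H_1(H;\Z)$ with a generator of $H_{m-1}(\Z^{m-1};\Z)$. Since $g_1$ is a commutator in $H$, we have $[g_1]=0$.
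\end{proof}

\subsection{Building blocks}
Give the unit cube $(0,1)^n$ the standard form $\omega$. Let $T_0$ be defined by the same formula as $T$, with the integral taken over this cube.

\begin{lem}\label{l:blocks}
There are compactly supported smooth $\omega$--preserving vector fields $A_1,A_2,Z_1,\dots,Z_m$ on $(0,1)^n$ such that $Z_1=[A_1,A_2]$ and
\[T_0(w_1,\dots,w_m)\ne0.\]
Here $w_a=DZ_a$ in case \textup{(V)}. In case \textup{(S)}, $w_a$ is a compactly supported function of mean zero with $dw_a=\iota_{Z_a}\omega$.
\end{lem}
\begin{proof}
On any given compact subset of the cube, the field $\partial_1$ agrees with a compactly supported $\omega$--preserving field. So it suffices to arrange that $Z_1=\partial_1A_2$.

In case (S), take a nonzero compactly supported function $f$, and put $w_1=w_2=\partial_1f$. Let $w_3,\dots,w_m$ have mean zero and equal $1$ on $\supp f$. Then $T_0(w_1,\dots,w_m)=\int(\partial_1f)^2>0$.

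In case (V), let $\xi_1,\dots,\xi_m\in\R^2\subseteq\R^n$ be the edge vectors of a regular $m$--gon, with the first coordinate of $\xi_1$ nonzero. Their sum is zero. Since $m\ge3$, cyclically consecutive ones are linearly independent. Choose a bump function $\chi\ge0$, and for large $L$ put
\[
\psi_a=\chi e^{iL\langle\xi_a,x\rangle},\qquad Y_a=(\partial_2\psi_a,-\partial_1\psi_a,0,\dots,0).
\]
These complex fields are divergence free. Writing $(x,y)^\perp=(y,-x)$, we have
\[DY_a=-L^2\psi_a\,\xi_a^\perp\otimes\xi_a+O(L).\]
The coefficient of $L^{2m+1}$ in $T_0(D\partial_1Y_1,DY_2,\dots,DY_m)$ is therefore a nonzero multiple of
\[
\prod_{a\in\Z/m}\langle\xi_a,\xi_{a+1}^\perp\rangle\int\chi^m\ne0.
\]
Fix $L$ for which this value of $T_0$ is nonzero. By multilinearity, it remains nonzero when each $Y_a$ is replaced by a suitable choice of its real or imaginary part.
\end{proof}

For small $\varepsilon>0$, let $\alpha_1^\varepsilon,\alpha_2^\varepsilon$ be the time--$\sqrt\varepsilon$ maps of $A_1,A_2$, and put $\beta_1^\varepsilon=[\alpha_1^\varepsilon,\alpha_2^\varepsilon]$. For $a\ge2$, let $\beta_a^\varepsilon$ be the time--$\varepsilon$ map of $Z_a$. After changing the signs of $Z_1$ and $w_1$ if necessary, we have
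\begin{equation}\label{e:block}
\beta_a^\varepsilon=\Id+\varepsilon Z_a+O(\varepsilon^{3/2})\qquad(1\le a\le m)
\end{equation}
in every $C^k$ norm.

\subsection{Colorings}\label{ss:color}
Fix $X^0\in\PP_0$. Its entries have compact support in $Q$, so some cube $B\subseteq Q$ is disjoint from all their supports. Choose
\[N=(\mu(B)+o(1))R^n\]
disjoint open coordinate cubes of side $1/R$ in $B$, and call them \emph{cells}. Identify each cell with the unit cube by a translation and a dilation. Put
\[
\varepsilon:=\frac{R^{1-r}}{\log R},\qquad \eta:=\varepsilon R^{-1-\nu}=\frac{R^{-r-\nu}}{\log R}.
\]

A \emph{coloring} is a map $\sigma$ from the set of cells to $\{0,1,\dots,m\}$. We obtain $X^\sigma\in\PP_0$ from $X^0$ as follows. On each cell of color $a\ge1$, let $g_a$ act as $\beta_a^\varepsilon$. On each cell of color $1$, also let $f_1,f_2$ act as $\alpha_1^\varepsilon,\alpha_2^\varepsilon$. Nothing else is changed.

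A map of the unit cube that is $O(\theta)$--close to the identity in every $C^k$ norm becomes $O(\theta R^{t-1})$--close in the $C^t$ norm on a cell. The same bound holds when it is copied to any set of cells. Since
\[
\varepsilon R^{r-1}=(\log R)^{-1},\qquad \sqrt\varepsilon\,R^{r'-1}=(\log R)^{-1/2},
\]
we conclude that
\begin{equation}\label{e:conv}
X^\sigma\longrightarrow X^0\ \text{ in $\PP$ as $R\to\infty$, uniformly in $\sigma$.}
\end{equation}

\begin{prop}\label{p:signal}
There is a constant $c_0\ne0$ with the following property. For each large $R$, let $\cA$ be a set containing a proportion $\exp(-o(R^n))$ of all colorings. Then there are $\sigma_0,\dots,\sigma_m\in\cA$ such that the homomorphisms $\rho_b=\varphi_{X^{\sigma_b}}$ satisfy
\[
\Phi_{\underline\rho}(\tau(\mathbf t))=(c_0+o(1))\,\eta^m,
\]
where $\mathbf t$ is the standard basis of $\Z^m$. This remains true if each $\rho_b$ is replaced by a homomorphism $\Z^m\to G^1$ that is sufficiently $C^1$--close to it on $\mathbf t$, the required closeness depending only on $R$.
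\end{prop}
\begin{proof}
We first choose the colorings. Let $\sigma$ be a uniformly random coloring, and let $d(\sigma)$ be its Hamming distance to $\cA$. The bounded differences inequality~\cite{McDi} states that
\[
\operatorname{Prob}\{d(\sigma)\le\mathbb Ed-x\}\le\exp(-2x^2/N)\qquad(x\ge0).
\]
Taking $x=\mathbb Ed$ shows that $\mathbb Ed=o(N)$.

Let $\pi_0$ be the identity permutation of the colors, and for $b\ge1$ let $\pi_b$ exchange the colors $0$ and $b$. Each $\pi_b\sigma$ is uniformly distributed. By Markov's inequality and the law of large numbers, some $\sigma$ has $N/(m+1)+o(N)$ cells of color $0$ and satisfies $d(\pi_b\sigma)=o(N)$ for all $b$. Choose $\sigma_b\in\cA$ nearest to $\pi_b\sigma$. Call a cell $c$ \emph{good} if $\sigma_b(c)=\pi_b\sigma(c)$ for all $b$. All but $o(N)$ cells are good.

For a cell $c$, define an $m\times m$ matrix by
\[
D_{ba}(c):=\mathbf 1_{\sigma_b(c)=a}-\mathbf 1_{\sigma_0(c)=a}\qquad(1\le a,b\le m).
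\]
If $c$ is good and $\sigma(c)=0$, then $D(c)$ is the identity matrix. If $c$ is good and $\sigma(c)\ne0$, then every row with index $b\ne\sigma(c)$ is zero. Such a row exists because $m\ge2$.

Let $U_{ba}\in V$ be equal to $D_{ba}(c)\,w_a$ on each cell $c$, in the unit coordinates of that cell, and to zero elsewhere. We claim that, in the norm of $V$,
\begin{equation}\label{e:cell}
u_b(t_a)=\eta\,(U_{ba}+o(1)),\qquad U_{ba}\cdot\rho_0(e)=U_{ba}+o(1),
\end{equation}
whenever $e$ is a product of distinct basis elements.

The second estimate holds because $\rho_0(e)$ preserves each cell, and is $C^1$--close to the identity in its unit coordinates. For the first, put $g=\rho_0(t_a)$ and $g'=\rho_b(t_a)$. These maps agree outside the cells. On a cell $c$, equation \eqref{e:block} gives $Dg=\Id+o(1)$ and
\[
g'-g=\frac{\varepsilon}{R}\big(D_{ba}(c)Z_a+o(1)\big),\qquad Dg'-Dg=\varepsilon\big(D_{ba}(c)DZ_a+o(1)\big),
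\]
where $Z_a$ and $DZ_a$ are evaluated in unit coordinates. This proves the claim in case (V).

In case (S), the closed form $(g,g')^*\lambda$ has compact support in the union of the cells. As $n\ge2$, it has a primitive with compact support in each cell. By \eqref{e:lambda}, the form equals $\varepsilon R^{-1}(D_{ba}(c)\,\iota_{Z_a}\omega+o(1))$ on $c$. So its primitive there is $\varepsilon R^{-2}(D_{ba}(c)w_a+o(1))$. Since $w_a$ has mean zero, the claim follows in this case too.

By \eqref{e:cell} and the boundedness of $T$, the number $\eta^{-m}\Phi_{\underline\rho}(\tau(\mathbf t))$ equals
\[
R^{-n}\sum_c\sum_{\pi\in S_m}\sgn(\pi)\Big(\prod_{b=1}^mD_{b\,\pi(b)}(c)\Big)\,T_0(w_{\pi(1)},\dots,w_{\pi(m)})+o(1).
\]
The inner sum is $T_0(w_1,\dots,w_m)$ for a good cell with $\sigma(c)=0$. It is zero for the other good cells, and bounded for the remaining $o(N)$ cells. Hence we may take
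\[
c_0=\frac{\mu(B)}{m+1}\,T_0(w_1,\dots,w_m)\ne0.
\]

Finally, for fixed $R$ there are finitely many colorings, the map $u$ is $C^1$--continuous, and each $U_{ba}$ is continuous on $M$. So \eqref{e:cell} persists under sufficiently small $C^1$ perturbations, which proves the last assertion.
\end{proof}

\section{Generic independence}\label{s:gen}

\subsection{Patterns of homology relations}
We first sort homology relations into countably many types.

\begin{defn}
A \emph{pattern} consists of a finitely presented group $\Pi$, two commuting $m$--tuples $\mathbf t$ and $\mathbf t'$ in $\Pi$, an integer $p\ge1$, and integral bar chains $z$ and $y$ of degrees $m$ and $m+1$, such that
\begin{equation}\label{e:pattern}
p\,\tau(\mathbf t)=p\,\tau(\mathbf t')+z+\partial y.
\end{equation}
The entries of $\mathbf t$ need not commute with those of $\mathbf t'$. Let $E\subseteq\Pi$ be the finite set of products of consecutive entries of the simplices in $z$, in $y$, and in the sums defining $\tau(\mathbf t)$ and $\tau(\mathbf t')$.

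For a rational $s>r$ and an integer $K$, let $\RR(\Pi,s,K)$ be the set of $(X,Y)\in\PP^2$ admitting a homomorphism $\rho\colon\Pi\to G^q$ such that:
\begin{itemize}
\item $\rho$ sends $\mathbf t$ and $\mathbf t'$ to the tuples $(g_1,\dots,g_m)$ of $X$ and of $Y$, respectively;
\item $\|\rho(e)\|_q\le K$ for all $e\in E$;
\item $\rho(e)\in G^s$ and $\|\rho(e)\|_s\le K$ for every entry $e$ of a simplex of $z$.
\end{itemize}
In this notation, $\Pi$ stands for the whole pattern.
\end{defn}

\begin{lem}\label{l:countable}
The set $\RR$ is contained in a countable union of sets $\RR(\Pi,s,K)$.
\end{lem}
\begin{proof}
There are countably many patterns up to isomorphism. Let $(X,Y)\in\RR$. Clearing denominators gives an identity of the form \eqref{e:pattern} in the integral bar complex of $G^q$, in which the entries of $z$ lie in $G^s$ for some rational $s>r$. Let $E$ be the finite set of products of consecutive entries that occur. Let $\Pi$ be generated by a copy of $E$, subject to all relations $ee'=e''$ among elements of $E$ that hold in $G^q$. These relations determine all the faces in the identity. They also make each of the two tuples commute. So the identity holds in $\Pi$, and the natural map $\Pi\to G^q$ shows that $(X,Y)\in\RR(\Pi,s,K)$ for large $K$.
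\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By Lemma~\ref{l:countable}, it suffices to show that each $\RR(\Pi,s,K)$ is nowhere dense. Suppose instead that it is dense in a nonempty open set $O\subseteq\PP^2$. Choose $(X^0,Y^0)\in O\cap\PP_0^2$, and apply the construction of Section~\ref{ss:color} to $X^0$.

By \eqref{e:conv}, for large $R$ all the pairs $(X^\sigma,Y^0)$ lie in $O$. For each coloring $\sigma$, choose a homomorphism $\rho^\sigma\colon\Pi\to G^q$ witnessing that a pair very close to $(X^\sigma,Y^0)$ belongs to $\RR(\Pi,s,K)$. We are free to prescribe the closeness in terms of $R$. We make it sufficient for the last assertion of Proposition~\ref{p:signal}, and also for the bound
\begin{equation}\label{e:Y}
\|u(\rho^\sigma(t'_a),\rho^{\sigma'}(t'_a))\|\le R^{-s-\nu}\qquad\text{for all }\sigma,\sigma',a.
\end{equation}

We now sort the colorings. For each $e\in E$, record the piece containing $\rho^\sigma(e)$ in the partition of Proposition~\ref{p:lin} with $t=q$. For each entry $e$ of a simplex of $z$, also record its piece in the partition with $t=s$. The set $E$ does not depend on $R$, so there are $\exp(o(R^n))$ possible records. Hence some set $\cA$ of colorings with a common record has proportion $\exp(-o(R^n))$.

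Choose $\sigma_0,\dots,\sigma_m\in\cA$ by Proposition~\ref{p:signal}, and put $\underline\rho=(\rho^{\sigma_0},\dots,\rho^{\sigma_m})$. We apply $\Phi_{\underline\rho}$ to \eqref{e:pattern}. For the left side,
\begin{equation}\label{e:left}
\Phi_{\underline\rho}(\tau(\mathbf t))=(c_0+o(1))\,\frac{R^{-m(r+\nu)}}{(\log R)^m}.
\end{equation}
By \eqref{e:Y}, and by Proposition~\ref{p:lin}(a) with $t=s$, we have
\[
\Phi_{\underline\rho}(\tau(\mathbf t'))\lesssim R^{-m(s+\nu)},\qquad \Phi_{\underline\rho}(z)\lesssim R^{-m(s+\nu)}.
\]
By Proposition~\ref{p:lin} with $t=q$, Lemma~\ref{l:cup} applies to each simplex of $y$ with $\theta\lesssim R^{-q-\nu}$ and $\delta\lesssim R^{-q-\nu-\kappa(q)}$. Therefore
\[
\Phi_{\underline\rho}(\partial y)\lesssim R^{-m(q+\nu)-\kappa(q)}.
\]
We have $s>r$ and $mq+\kappa(q)>mr$. So each of these three terms is smaller than \eqref{e:left} by a positive power of $R$. For large $R$ this contradicts \eqref{e:pattern}, and the theorem is proved. \qed

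\subsection{Proofs of the Main Theorem and the corollaries}
\begin{proof}[Proof of the Main Theorem]
The meager set $\RR$ contains the diagonal, so $\PP$ has no isolated points. Mycielski's theorem~\cite[Theorem 19.1]{Kec} states that for a meager relation on a nonempty perfect Polish space, there is a Cantor set no two distinct points of which are related. Thus the classes $[X]$ take $2^{\aleph_0}$ distinct values in the quotient of $H_m(G^q;\Q)$ by the image of $H_m(G^{>r};\Q)$. As $\Q$ is countable, a maximal linearly independent subset of these values has cardinality $2^{\aleph_0}$. This proves (i), and (ii) is Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proofs of the corollaries]
All the homology groups involved have cardinality at most $2^{\aleph_0}$. The assertion on the cokernel in Corollary~\ref{cor:compare} is part (i) of the Main Theorem with $q=r$. For the kernel, apply the Main Theorem with both regularities equal to $s$. The resulting classes are independent in $H_m(G^s;\Q)$, and they vanish in the homology of $G^r$ because $r\le(s+1)/2$.

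Corollary~\ref{cor:critical} is immediate from part (i).

For Corollary~\ref{cor:flat}, take $m=2$ and $q=r$, and let $\varphi\colon\Z^2\to G^r$ be one of the homomorphisms of the Main Theorem. Bordant flat $G^r$--bundles over closed oriented surfaces have the same class in $H_2(G^r;\Z)$. So the bundle with holonomy $\varphi$ satisfies (i). Next, choose a linear functional on $H_2(G^r;\Q)$ that is nonzero on the class of $\varphi$ and zero on the image of $H_2(G^{>r};\Q)$. It defines a nonzero element of $H^2(G^r;\Q)$ whose restriction to $G^{>r}$ is zero. The corresponding central extension satisfies (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ban} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.
\bibitem{EN} M. Escayola and C.-F. Nyberg-Brodda, \emph{Finitely generated groups of diffeomorphisms with prescribed critical regularity in every dimension}, arXiv:2609.12919.
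\bibitem{GFF} I. M. Gelfand, B. L. Feigin and D. B. Fuks, \emph{Cohomologies of the Lie algebra of formal vector fields with coefficients in its adjoint space and variations of characteristic classes of foliations}, Funct. Anal. Appl. \textbf{8} (1974), 99--112.
\bibitem{Gol} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.
\bibitem{Har} J. Harrison, \emph{Unsmoothable diffeomorphisms on higher dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{73} (1979), 249--255.
\bibitem{IM} S. O. Ivanov and R. Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. \textbf{154} (2018), 2195--2204.
\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KK} S. Kim and T. Koberda, \emph{Diffeomorphism groups of critical regularity}, Invent. Math. \textbf{221} (2020), 421--501.
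\bibitem{KKN} S. Kim, T. Koberda and J. de la Nuez Gonz\'alez, \emph{Elementary equivalence and diffeomorphism groups of smooth manifolds}, arXiv:2507.07427.
\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, \emph{$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.
\bibitem{KM} D. Kotschick and S. Morita, \emph{Characteristic classes of foliated surface bundles with area-preserving holonomy}, J. Differential Geom. \textbf{75} (2007), 273--302.
\bibitem{MW} K. Mann and M. Wolff, \emph{Reconstructing maps out of groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).
\bibitem{McDi} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.
\bibitem{McD} D. McDuff, \emph{Local homology of groups of volume preserving diffeomorphisms, I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982), 609--648.
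\bibitem{Nar} S. Nariman, \emph{On flat manifold bundles and the connectivity of Haefliger's classifying spaces}, arXiv:2202.00052.
\bibitem{Th} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.
\bibitem{Ts81} T. Tsuboi, \emph{On $2$-cycles of $B\Diff(S^1)$ which are represented by foliated $S^1$-bundles over $T^2$}, Ann. Inst. Fourier \textbf{31} (1981), no.~2, 1--59.
\bibitem{Ts89} T. Tsuboi, \emph{On the foliated products of class $C^1$}, Ann. of Math. \textbf{130} (1989), 227--271.
\end{thebibliography}
\end{document}
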